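\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Inverse Problems in Discrete Quantum Mechanics:\\
Spectral Duality and Inverse Scattering\\ with Pure Imaginary Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse spectral and inverse scattering problems are solved for discrete
quantum mechanics with pure imaginary shifts on the half line. A Hamiltonian
is encoded by a pair of measures, and so are its spectral data. We prove that
the map from the first pair to the second is an involution. Hence all these
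systems are bispectral, the dual shift being the modular dual one. The map
preserves the class of short range analytic weights, which gives necessary and
sufficient conditions on spectral data and on Jost functions. Two reflection
amplitudes and the bound state data determine the system, whereas one
amplitude leaves a free function.
\end{abstract}

\section{Introduction}

Odake and Sasaki \cite{os14} found four families of solvable Hamiltonians in
discrete quantum mechanics with pure imaginary shifts (idQM) \cite{os11},
with $|q|=1$ and with groundstates built from quantum dilogarithms. These
systems bind only finitely many states, and their scattering theory is raised
as a problem at the end of that paper. A sequel \cite{os15} constructs
reflectionless potentials.

In ordinary quantum mechanics such examples illustrate a general theory. The
theorems of Gel'fand and Levitan, Marchenko and Krein \cite{gl,mar,kk} say
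which spectral or scattering data occur and how to recover the operator. For
idQM the results of this kind known to us concern special coefficients: the
Askey-Wilson operator with $|q|=1$ \cite{r3,gr}, its exponential degeneration
\cite{tf}, and reflectionless operators \cite{rl,os15}. We know of no
uniqueness or existence theorem for general coefficients.

In this paper we prove such theorems on the half line. A Hamiltonian contains
two arbitrary functions, which we encode in two measures $(\alpha,\beta)$.
Its spectral measure $\hat\alpha$ is only half of the data. The other half,
$\hat\beta$, comes from the same difference equation at negative energies.
There are three main results.
\begin{enumerate}
\item[1)] The map $(\alpha,\beta)\mapsto(\hat\alpha,\hat\beta)$ is an
involution, with no smoothness assumed (Theorem \ref{th:dual}). The inverse
problem is thus the direct problem for another idQM Hamiltonian.
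\item[2)] The map is a bijection between classes of short range analytic
weights (Theorem \ref{th:short}). This characterises their spectral data
completely.
\item[3)] The reflection amplitudes at positive and negative energies,
together with the bound state data, determine the system, and the possible
Jost functions are described exactly (Theorem \ref{th:scat}).
\end{enumerate}
By 1), eigenfunctions of a Hamiltonian with shift $i\gamma$ also satisfy a
second order difference equation in the momentum, with shift $2\pi i/\gamma$.
This property is known for Ruijsenaars' hypergeometric function
\cite{r3,vdb}. Here it holds for arbitrary weights, in contrast with
differential operators, for which bispectrality is exceptional \cite{dg}.

The closest earlier work concerns Hankel operators. Pushnitski and Treil
\cite{pt} proved that the spectral map of positive Hankel operators, which
depend on one measure, is an involution. The use of a Lyapunov equation goes
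back to Megretskii, Peller and Treil \cite{mpt}, and the use of two spectra
to G\'erard and Grellier \cite{gg}. Our proof of 1) carries these ideas over
to pairs of measures. Statements 2) and 3) need a separate asymptotic
analysis, whose high energy part borrows the contour deformation idea of Deift
and Zhou \cite{dz}.

Section two sets up the Hamiltonians and their spectral data, and section
three proves the duality. Section four treats short range systems and inverse
scattering. Examples, among them the $\cosh x$ system of \cite{os14}, follow
in section five. Section six contains a summary and the limits of the method.
The three analytic lemmas of section four are proved in Appendices
\ref{app:W}--\ref{app:high}.

\section{Discrete Quantum Mechanics with General Weights}

\subsection{Hamiltonians with pure imaginary shifts}

An idQM Hamiltonian has the form \cite{os11}
\begin{equation*}
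 \mathcal H=\mathcal A^\dagger\mathcal A,\qquad
 \mathcal A=i\bigl(e^{\frac\gamma2p}\sqrt{V^*(x)}
 -e^{-\frac\gamma2p}\sqrt{V(x)}\,\bigr),\qquad p=-i\partial_x .
\end{equation*}
On the half line $x>0$ one takes $V^*(x)=V(-x)$. We rescale $x$ so that
$\gamma=2\pi$ and write $\Delta F(x)=F(x+i\pi)-F(x-i\pi)$. Let $\phi_0$ be a
nodeless solution of $\mathcal A\phi_0=0$, not necessarily normalisable, such
that
\begin{equation*}
 w(x)=\phi_0(x)^2,\qquad \omega(x)=V(x+i\pi)\,\phi_0(x+i\pi)^2
\end{equation*}
are even, and positive for $x>0$. For a wavefunction $\phi_0F$ with $F$ even,
the norm and the energy are $\int_0^\infty|F|^2w\,dx$ and
$\int_0^\infty|\Delta F|^2\omega\,dx$. The Schr\"odinger equation reads
\begin{equation}
 \Delta(\omega\,\Delta F)=\lambda\,wF. \label{sch}
\end{equation}
In this form only $F$ and the product $\omega\Delta F$ have to be continued
analytically. We therefore take the weights $w,\omega$ as the basic data.
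When $\omega$ itself can be continued, $V(x)=\omega(x-i\pi)/w(x)$.

\subsection{Pairs of measures}

Fix a reference point $x=i\pi\tau$ with $0<\tau<1$, and put
\begin{equation*}
 u_\tau(x)=2\cosh x-2\cos\pi\tau,\qquad
 u=u_\tau(x),\qquad s=u_{1-\tau}(x)=-u_\tau(x\pm i\pi).
\end{equation*}
An even function on the strip $|\Im x|<\pi$ is a function of $u$ with a cut
on the negative axis, and $\Delta F$ is its jump across the cut. Define
measures $\alpha$ and $\beta$, in the variables $u$ and $s$ respectively, by
\begin{equation}
 d\alpha=w_\alpha\,dx,\quad d\beta=w_\beta\,dx\quad(x>0),\qquad
 w_\alpha=w,\quad w_\beta=\frac{\sinh^2x}{\pi^2s\,\omega}. \label{ab}
\end{equation}
Introduce two operators from $L^2(\beta)$ to $L^2(\alpha)$,
\begin{equation*}
 (Ag)(u)=\int\frac{\sqrt s\,g(s)}{u+s}\,d\beta(s),\qquad
 (Bg)(u)=\int\frac{\sqrt u\,g(s)}{u+s}\,d\beta(s).
\end{equation*}
For $F=Ag$ the Plemelj formula gives
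$\Delta F=\pi\sqrt s\,w_\beta\,g/(i\sinh x)$, so the energy of $F$ equals
$\|g\|^2_\beta$. The Hamiltonian with form domain $\operatorname{Ran}A$ is
therefore $(AA^*)^{-1}$, an expression which makes sense for general measures.

A pair $(\alpha,\beta)$ of nonzero positive measures on $(0,\infty)$ is
called \emph{admissible} if
\begin{enumerate}
\item[(a)] both supports are bounded away from $0$, and
$\xi=u^{-1/2}\in L^2(\alpha)$, $\eta=s^{-1/2}\in L^2(\beta)$;
\item[(b)] $A$ and $B$ are bounded;
\item[(c)] $A$ and $B$ are injective and have dense range.
\end{enumerate}
Condition (c) holds whenever both supports have a finite accumulation point,
by analyticity and Stieltjes inversion. The kernel of $A+B$ is comparable to
$\max(u,s)^{-1/2}$, so (b) is a two weight Hardy inequality \cite{muck}.

For an admissible pair we define
\begin{equation*}
 H_+=H(\alpha,\beta)=(AA^*)^{-1}\ \text{ on }L^2(\alpha),\qquad
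 H_-=H(\beta,\alpha)=(B^*B)^{-1}\ \text{ on }L^2(\beta).
\end{equation*}
We allow point masses at imaginary values of $x$. Those of $\alpha$ add
discrete terms to the inner product, as happens for the Askey-Wilson measure.
Those of $\beta$ allow poles of $F$.

\subsection{Spectral data and the regular solution}

The \emph{spectral data} of $(\alpha,\beta)$ are the measures
$(\hat\alpha,\hat\beta)$ defined for $\lambda<0$ by
\begin{equation}
 \int\frac{d\hat\alpha(\lambda')}{\lambda'-\lambda}
 =\langle(1-\lambda A^*A)^{-1}\eta,\eta\rangle,\qquad
 \int\frac{d\hat\beta(\lambda')}{\lambda'-\lambda}
 =\langle(1-\lambda BB^*)^{-1}\xi,\xi\rangle. \label{data}
\end{equation}
Since $(Ag)(0)=\langle g,\eta\rangle$, the first expression is the Green
function of $H_+$ at the reference point $u=0$. The second is that of $H_-$.
The scaling $(\alpha,\beta)\to(t\alpha,\beta/t)$ preserves $H_\pm$ and sends
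the data to $(\hat\alpha/t,t\hat\beta)$.

For $\lambda\notin(-\infty,0]$, the \emph{regular solution} is the pair
$\psi\in L^2(\alpha/u)$, $\chi\in L^2(\beta)$ satisfying
\begin{equation}
 \psi(u)=1-u\int\frac{\chi(s)\,d\beta(s)}{u+s},\qquad
 \chi(s)=\lambda\int\frac{\psi(u)\,d\alpha(u)}{u+s}. \label{sys}
\end{equation}
Put $\mu=\sqrt\lambda$ with $\Re\mu>0$, $v=u^{-1/2}\psi$ and $v'=\chi/\mu$.
Then \eqref{sys} becomes
\begin{equation}
 \left[1+\mu\begin{pmatrix}0&B\\-B^*&0\end{pmatrix}\right]
 \begin{pmatrix}v\\v'\end{pmatrix}=\begin{pmatrix}\xi\\0\end{pmatrix}.
 \label{skew}
\end{equation}
The matrix is skew-adjoint, so the bracket has an inverse of norm at most
$|\mu|/\Re\mu$. Thus the solution exists, is unique and is holomorphic in
$\lambda$, with $v=(1+\lambda BB^*)^{-1}\xi$. We write
$N(\psi,\chi)=(\|v\|^2+\|v'\|^2)^{1/2}$. The formulas \eqref{sys} extend
$\psi$ and $\chi$ analytically, and $\psi(0)=1$.

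For the measures \eqref{ab}, the jumps of $F(x)=\psi(u)$ and $G(x)=\chi(s)$ are
\begin{equation}
 \Delta F=b\,G,\quad\Delta G=\lambda a\,F,\qquad
 a=\frac{\pi w_\alpha}{i\sinh x},\quad b=\frac{\pi s\,w_\beta}{i\sinh x}.
 \label{diff}
\end{equation}
Eliminating $G$ gives \eqref{sch}. Eliminating $F$ gives the equation of $H_-$
with eigenvalue $-\lambda$. In this sense $H_-$ describes the negative
energies of \eqref{sch}.

\section{Spectral Duality}

\begin{theorem}\label{th:dual}
Let $(\alpha,\beta)$ be admissible.
\begin{enumerate}
\item[\rm(i)] The pair $(\hat\alpha,\hat\beta)$ is admissible, and its
spectral data are $(\alpha,\beta)$. Hence the spectral map is a bijection of
the set of admissible pairs.
\item[\rm(ii)] There is a unitary $\mathcal U:L^2(\alpha)\to L^2(\hat\alpha)$,
given by $(\mathcal Uf)(\lambda)=\int\psi(u,\lambda)f(u)\,d\alpha(u)$ when
$\sqrt u f\in L^2(\alpha)$, such that
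\begin{equation*}
 \mathcal U\,H(\alpha,\beta)\,\mathcal U^{-1}=\lambda,\qquad
 \mathcal U\,u\,\mathcal U^{-1}=H(\hat\alpha,\hat\beta).
\end{equation*}
\item[\rm(iii)] The regular solution $\hat\psi$ of $(\hat\alpha,\hat\beta)$
satisfies $\hat\psi(\lambda,u)=\psi(u,\lambda)$ for $u,\lambda>0$.
\end{enumerate}
\end{theorem}

\subsection{Squares of operators}

By a \emph{square} we mean four nonzero Hilbert spaces, four bounded injective
operators with dense range
\begin{equation*}
 \mathcal K\xrightarrow{\,A\,}\mathcal L\xrightarrow{\,P\,}\mathcal K',\qquad
 \mathcal K\xrightarrow{\,Q\,}\mathcal M\xrightarrow{\,B\,}\mathcal K',
\end{equation*}
and vectors $\eta\in\mathcal K$, $\xi\in\mathcal K'$, such that
\begin{equation}
 PA+BQ=\langle\,\cdot\,,\eta\rangle\xi,\qquad AQ^*=P^*B. \label{sq}
\end{equation}
An admissible pair has a \emph{model square}, in which
$\mathcal K=\mathcal M=L^2(\beta)$, $\mathcal L=\mathcal K'=L^2(\alpha)$,
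$P=u^{-1/2}$ and $Q=s^{-1/2}$. The relations \eqref{sq} are read off from the
kernels.

\begin{lemma}\label{lem:sq}
Every square is unitarily equivalent to the model square of an admissible
pair. Here $\alpha/u$ is the spectral measure of $(PP^*)^{-1}$ at $\xi$, and
$\beta/s$ is that of $(Q^*Q)^{-1}$ at $\eta$.
\end{lemma}

\begin{proof}
Use the polar decompositions of $P$ and $Q$ to identify $\mathcal L$ with
$\mathcal K'$ and $\mathcal M$ with $\mathcal K$. Then $P$ and $Q$ are
positive, and \eqref{sq} implies
\begin{equation*}
 P^2A+AQ^2=\langle\,\cdot\,,\eta\rangle P\xi,\qquad
 P^2B+BQ^2=\langle\,\cdot\,,Q\eta\rangle\xi .
\end{equation*}
Since $Q$ is injective, $e^{-tQ^2}\to0$ strongly as $t\to\infty$.
Differentiating $e^{-tP^2}Ae^{-tQ^2}$ in $t$, and likewise for $B$, we obtain
\begin{equation*}
 Ag=\int_0^\infty\langle g,e^{-tQ^2}\eta\rangle\,e^{-tP^2}P\xi\,dt,\qquad
 Bg=\int_0^\infty\langle g,e^{-tQ^2}Q\eta\rangle\,e^{-tP^2}\xi\,dt .
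\end{equation*}
So $A$ vanishes on the orthogonal complement of the $Q$-cyclic subspace of
$\eta$, and its range lies in the $P$-cyclic subspace of $\xi$. As $A$ is
injective with dense range, both vectors are cyclic. Pass to the spectral
representations in which $P$ and $\xi$ are $u^{-1/2}$, and $Q$ and $\eta$ are
$s^{-1/2}$. There the two integrals have the kernels $\sqrt s/(u+s)$ and
$\sqrt u/(u+s)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:dual}}

Start from the model square of $(\alpha,\beta)$. Exchange $\mathcal K$ with
$\mathcal K'$, keep $\mathcal L$ and $\mathcal M$, and set
\begin{equation}
 \hat A=P^*,\quad\hat P=A^*,\quad\hat Q=B^*,\quad\hat B=Q^*,\quad
 \hat\eta=\xi,\quad\hat\xi=\eta. \label{swap}
\end{equation}
The relations \eqref{sq} show that this is again a square. We have
$\hat P\hat P^*=A^*A$ and $\hat Q^*\hat Q=BB^*$. By Lemma \ref{lem:sq} and
\eqref{data}, the new square is equivalent to the model square of
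$(\hat\alpha,\hat\beta)$, and this pair is admissible. Applying \eqref{swap}
twice restores the original square, which proves (i).

Let $\mathcal U:\mathcal L\to L^2(\hat\alpha)$ be the identification just
obtained. It carries $\hat P^*\hat P=H_+^{-1}$ to $\lambda^{-1}$, and
$\hat A\hat A^*=u^{-1}$ to $H(\hat\alpha,\hat\beta)^{-1}$. In any model square
$(Ag)(u)=\langle g,(1+uQ^*Q)^{-1}\eta\rangle$. Apply this to the new square,
with $f=u^{-1/2}h=\hat Ah$:
\begin{equation*}
 (\mathcal Uf)(\lambda)=\langle h,(1+\lambda BB^*)^{-1}\xi\rangle
 =\int hv\,d\alpha=\int f\psi\,d\alpha .
\end{equation*}
This proves (ii). Finally, \eqref{sys} can be written as
\begin{equation*}
 \psi(u,\lambda)=1-u\lambda\,\bigl\langle B^*(1+\lambda BB^*)^{-1}\xi,\,
 Q(1+uQ^*Q)^{-1}\eta\bigr\rangle .
\end{equation*}
The right hand side is real and is unchanged by \eqref{swap} combined with
$u\leftrightarrow\lambda$. This proves (iii). \qed

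\medskip
If $\lambda$ is a point mass of $\hat\alpha$, then (ii) gives
$\mathcal U^{-1}1_{\{\lambda\}}=\hat\alpha(\{\lambda\})\,\psi(\cdot,\lambda)$.
So $\psi(\cdot,\lambda)\in L^2(\alpha)$, and the mass is the \emph{norming
constant} $\|\psi(\cdot,\lambda)\|_\alpha^{-2}$.

\section{Short Range Systems}

\subsection{Weights and their amplitude}

Let $0<\theta,\tau<1$. A measure $\alpha$ belongs to $\mathcal W(\theta,\tau)$
if it is the sum of finitely many point masses in $(0,u_\tau(0))$ and the image
of $w_\alpha(x)\,dx$, $x>0$, under $u_\tau$, where for some $\ep>0$:
\begin{itemize}
\item $w_\alpha$ is even, holomorphic in $|\Im x|<\ep$ and positive on
$\R\setminus\{0\}$;
\item at $x=0$ it is positive or has a double zero;
\item $w_\alpha(x)=c_\alpha e^{\theta x}(1+O(e^{-\ep x}))$ as
$\Re x\to\infty$ in this strip.
\end{itemize}
The \emph{short range pairs} are
\begin{equation*}
 \mathcal R(\theta,\tau)=\bigl\{(\alpha,\beta)\in\mathcal W(\theta,\tau)\times
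 \mathcal W(1-\theta,1-\tau)\bigm|4\pi^2c_\alpha c_\beta=1\bigr\}.
\end{equation*}
The last condition says that $\omega/w\to1$. It fixes the unit of energy and
corresponds to $V(x)\to e^{-i\pi\theta}$. No smallness is assumed. Note that
$(\beta,\alpha)\in\mathcal R(1-\theta,1-\tau)$.

After multiplication by $\sqrt{w_\alpha}$ and $\sqrt{w_\beta}$, and apart from
finite rank terms due to the point masses, $A$ has on $x,x'>0$ the kernel
\begin{equation}
 k(x-x')\bigl(1+O(e^{-\ep x}+e^{-\ep x'})\bigr),\qquad
 k(x)=\frac1{2\pi}\frac{e^{\theta x/2}}{1+e^x}. \label{conv}
\end{equation}
So $A$ is a truncated convolution plus a Hilbert-Schmidt operator. The same
applies to $B^*$, and hence short range pairs are admissible. The Fourier
transform of $k$ at frequency $y/2\pi$ has squared modulus $1/u_\theta(y)$.
We accordingly parametrise the energy by
\begin{equation*}
 \lambda=u_\theta(y)=2\cosh y-2\cos\pi\theta,
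\end{equation*}
and write $\psi(x,y)$ for the regular solution and
$\mathrm e_\pm=e^{\pm ixy/2\pi}$ for the plane waves.

Let $\mathcal J(\theta,\tau)$ be the set of functions $W$, meromorphic in some
strip $-\ep<\Im x<\pi+\ep$, such that:
\begin{itemize}
\item $W(-\bar x)=\overline{W(x)}$ and $W(i\pi\tau)>0$;
\item $W(x)=W_\infty e^{-\theta x/2}(1+O(e^{-\ep x}))$ as $\Re x\to\infty$,
with $W_\infty\ne0$;
\item the zeros and poles are simple and finite in number, the zeros lie on
$i(0,\pi\tau)$, and the poles lie on $\{0\}\cup i(\pi\tau,\pi]$.
\end{itemize}

\begin{lemma}\label{lem:W}
For $(\alpha,\beta)\in\mathcal R(\theta,\tau)$ there is a unique
$W\in\mathcal J(\theta,\tau)$ such that
\begin{equation}
 W(x)W(-x)=\frac1{2\pi w_\alpha(x)},\qquad
 W(i\pi+x)W(i\pi-x)=\frac{\pi s\,w_\beta(x)}{2\sinh^2x}, \label{W}
\end{equation}
the point masses of $\alpha$ are at $u_\tau(\zeta)$ for the zeros $\zeta$ of
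$W$, and those of $\beta$ are at $-u_\tau(\zeta)$ for the poles with
$0<\Im\zeta<\pi$. Conversely, any $W\in\mathcal J(\theta,\tau)$, with arbitrary
positive masses at these points, defines a pair in $\mathcal R(\theta,\tau)$.
\end{lemma}

We call $W$ the \emph{amplitude} of the pair. By \eqref{W},
$|W_\infty|^2=1/(2\pi c_\alpha)$. Substitution in \eqref{W} shows that the
amplitude of $(\beta,\alpha)$ is
\begin{equation}
 W_-(x)=\frac{\sinh\frac12\bigl(x+i\pi(1-\tau)\bigr)}{\sinh x\;W(i\pi-x)},
 \qquad W_-\bigl(i\pi(1-\tau)\bigr)=\frac1{W(i\pi\tau)}. \label{Wminus}
\end{equation}

\subsection{Characterisation of the spectral data}

\begin{theorem}\label{th:short}
For all $0<\theta,\tau<1$, the spectral map is a bijection from
$\mathcal R(\theta,\tau)$ onto $\mathcal R(\tau,\theta)$. Let
$J\in\mathcal J(\tau,\theta)$ be the amplitude of $(\hat\alpha,\hat\beta)$.
Then $J(i\pi\theta)^2=2\pi c_\alpha$, and for $y>0$
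\begin{equation}
 e^{\theta x/2}\psi(x,y)-
 \frac{J(y)\,\mathrm e_-+J(-y)\,\mathrm e_+}{J(i\pi\theta)}
 \in L^2\bigl((1,\infty),e^{\ep x}dx\bigr) \label{jost}
\end{equation}
with some $\ep>0$.
\end{theorem}

In particular $H_+$ has purely absolutely continuous spectrum on
$[u_\theta(0),\infty)$ and finitely many eigenvalues below it. We call $J$ the
\emph{Jost function}. The proof uses the following two estimates, in which
$\ep,\delta>0$ are small and the constants do not depend on $y$.

\begin{lemma}[large distance]\label{lem:far}
There is a function $c(y)$, with $c(y)\sinh y$ holomorphic in $|\Im y|<\ep$,
such that for $y\neq0$ in this strip
\begin{equation*}
 \bigl\|e^{\ep x/2}\bigl(e^{\theta x/2}\psi(x,y)-c(y)\,\mathrm e_-
 -c(-y)\,\mathrm e_+\bigr)\bigr\|_{L^2(1,\infty)}\le C\,N(\psi,\chi).
\end{equation*}
\end{lemma}

\begin{lemma}[high energy]\label{lem:high}
As $\Re y\to\infty$ in $|\Im y|<\ep$,
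\begin{gather}
 \bigl\|W(i\pi\tau)e^{\tau y/2}\psi(x,y)-W(x)\,\mathrm e_-
 -W(-x)\,\mathrm e_+\bigr\|_{L^2(\R_+,\,w_\alpha dx/u)}=O(e^{-\delta\Re y}),
 \label{high1}\\
 W(i\pi\tau)e^{\tau y/2}c(y)=W_\infty+O(e^{-\delta\Re y}),\qquad
 W(i\pi\tau)e^{\tau y/2}c(-y)=\overline{W_\infty}+O(e^{-\delta\Re y}).
 \label{high2}
\end{gather}
\end{lemma}

\subsection{Proof of Theorem \ref{th:short}}

\subsubsection{continuous spectrum}

For $h\in C_c^\infty(\R)$ and large $t$, put
$f_t(x)=w_\alpha(x)^{-1/2}h(x-t)$, with value zero at the point masses. Let
$\tilde h(y)=\int h(x)\,\mathrm e_-\,dx$. The vectors $f_t$ tend weakly to zero
as $t\to\infty$. By \eqref{conv}, the moments
$\langle(AA^*)^nf_t,f_t\rangle$ therefore tend to those of the convolution
operator on the whole line. Hence the spectral measures converge weakly:
\begin{equation}
 |\mathcal Uf_t|^2\,d\hat\alpha\longrightarrow
 \frac1{4\pi^2}\bigl(|\tilde h(y)|^2+|\tilde h(-y)|^2\bigr)\,dy\qquad(y>0).
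 \label{weak}
\end{equation}
On the other hand, Theorem \ref{th:dual}(ii) and Lemma \ref{lem:far} give,
locally uniformly in $y>0$,
\begin{equation*}
 (\mathcal Uf_t)(y)=\sqrt{c_\alpha}\,\bigl(c(y)e^{-ity/2\pi}\tilde h(y)
 +c(-y)e^{ity/2\pi}\tilde h(-y)\bigr)+o(1).
\end{equation*}
Here $c(-y)=\overline{c(y)}$, because $\psi$ is real. Average \eqref{weak} over
$t\in[T,2T]$ and let $T\to\infty$. The cross term disappears and, $h$ being
arbitrary, we obtain the identity of measures
\begin{equation*}
 4\pi^2c_\alpha|c(y)|^2\,d\hat\alpha=dy\qquad(y>0).
\end{equation*}
Since $\hat\alpha$ is finite on bounded sets, the meromorphic function $c$ has
no real zero, not even at $y=0$. So on $y>0$ the measure $\hat\alpha$ is
absolutely continuous, with density
\begin{equation*}
 w_{\hat\alpha}(y)=\frac1{4\pi^2c_\alpha\,c(y)c(-y)} .
\end{equation*}
This function is even. It has a double zero at $y=0$ if $c$ has a pole there,
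and is positive otherwise. By \eqref{high2} it is holomorphic in a strip around
the real axis, and
\begin{equation}
 w_{\hat\alpha}(y)=c_{\hat\alpha}e^{\tau y}\bigl(1+O(e^{-\delta y})\bigr),
 \qquad c_{\hat\alpha}=\frac{W(i\pi\tau)^2}{2\pi}. \label{chat}
\end{equation}

\subsubsection{bound states}

By \eqref{conv} and Weyl's theorem, the spectrum below $u_\theta(0)$ is
discrete. At a point mass of $\hat\alpha$ we have
$e^{\theta x/2}\psi\in L^2(1,\infty)$. For $y=i\sigma$ with small $\sigma>0$
this is excluded by Lemma \ref{lem:far}, since $c(i\sigma)\ne0$ multiplies a
growing exponential. As $y\to0$, the function
$c(y)\mathrm e_-+c(-y)\mathrm e_+$ tends to a nonzero polynomial in $x$ of
degree at most one. By Fatou's lemma the estimate of Lemma \ref{lem:far}
persists in the limit, so $y=0$ is excluded too. Hence there are only finitely
many point masses, all below the threshold, and
$\hat\alpha\in\mathcal W(\tau,\theta)$.

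\subsubsection{bijectivity and the Jost function}

The same argument for $(\beta,\alpha)$ gives
$\hat\beta\in\mathcal W(1-\tau,1-\theta)$. From \eqref{chat} and
\eqref{Wminus} we get $4\pi^2c_{\hat\alpha}c_{\hat\beta}=1$. So the spectral
map sends $\mathcal R(\theta,\tau)$ into $\mathcal R(\tau,\theta)$, and for the
same reason it sends $\mathcal R(\tau,\theta)$ into $\mathcal R(\theta,\tau)$.
It is an involution by Theorem \ref{th:dual}, hence a bijection. Formula
\eqref{chat} for the dual pair reads $J(i\pi\theta)^2=2\pi c_\alpha$.

By Theorem \ref{th:dual}(iii), the estimate \eqref{high1} for the dual pair
describes $\psi(x,y)$ as $x\to\infty$, locally in $L^2$ with respect to $y$.
Compare it with Lemma \ref{lem:far}, and put $d(y)=c(y)-J(y)/J(i\pi\theta)$.
Then $d(y)\mathrm e_-+d(-y)\mathrm e_+$ is square integrable over $x>1$ and $y$
in any compact subset of $(0,\infty)$. This forces $d=0$, which proves
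\eqref{jost}. \qed

\subsection{Inverse scattering}

The reflection amplitude of $H_+$ is the ratio of the outgoing to the incoming
coefficient in \eqref{jost}. That of $H_-$ is obtained by applying
\eqref{Wminus} to the dual pair:
\begin{equation}
 r_+(y)=\frac{J(-y)}{J(y)},\qquad
 r_-(y)=\frac{\sinh\frac12\bigl(y-i\pi(1-\theta)\bigr)}
 {\sinh\frac12\bigl(y+i\pi(1-\theta)\bigr)}\,\frac{J(i\pi-y)}{J(i\pi+y)}.
 \label{refl}
\end{equation}
We remove the scaling freedom by requiring $c_\alpha=1/2\pi$, that is,
$J(i\pi\theta)=1$.

\begin{theorem}\label{th:scat}
{\rm(i)} A normalised pair in $\mathcal R(\theta,\tau)$ is determined by $r_+$,
$r_-$ and the eigenvalues and norming constants of $H_+$ and $H_-$.

{\rm(ii)} Every $J\in\mathcal J(\tau,\theta)$ with $J(i\pi\theta)=1$ is the
Jost function of a normalised pair in $\mathcal R(\theta,\tau)$. The
eigenvalues of $H_+$ are $u_\theta(\zeta)$ for the zeros $\zeta$ of $J$. Those
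of $H_-$ are $-u_\theta(\zeta)$ for the poles with $0<\Im\zeta<\pi$. The
norming constants can be prescribed arbitrarily.
\end{theorem}

\begin{proof}
Part (ii) follows from Lemma \ref{lem:W} and Theorem \ref{th:short}. For (i),
let $R$ be the ratio of the Jost functions of two pairs with the same data. It
has no zeros or poles in $0<\Im y<\pi$. By \eqref{refl} it is even about both
$0$ and $i\pi$. Its order at these two points is even and at most one in
modulus, hence zero. Reflection extends $R$ to a bounded entire function, so
$R=R(i\pi\theta)=1$. By Lemma \ref{lem:W} the two pairs have the same spectral
data, and by Theorem \ref{th:dual} they coincide.
\end{proof}

The reconstruction is linear. Form $(\hat\alpha,\hat\beta)$ from $J$ by
\eqref{W} and solve \eqref{sys} for this pair. The large $y$ behaviour of the
solution yields $W$ by \eqref{jost}, and then the weights by \eqref{W}. This is
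the counterpart of the Gel'fand-Levitan-Marchenko procedure.

\section{Examples and Applications}

\subsection{Free particle}

Take $\phi_0\propto\cosh(\theta x/2)$ and $V=\phi_0(x-2\pi i)/\phi_0(x)$. Then
$\mathcal H=e^{\gamma p}+e^{-\gamma p}-2\cos\pi\theta$, and
\begin{equation*}
 \psi(x,y)=\frac{\cos(\pi\theta\tau/2)\,\cos(xy/2\pi)}
 {\cosh(\theta x/2)\cosh(\tau y/2)} .
\end{equation*}
The symmetry $(x,\theta)\leftrightarrow(y,\tau)$ is manifest, and $\mathcal U$
is the cosine transform.

\subsection{Isospectral families}\label{sec:iso}

Call a short range pair \emph{pure} if it has no point masses, so that $H_+$ is
the operator \eqref{sch} in $L^2(\R_+,w\,dx)$. By \eqref{swap},
$\|\hat A\|=\|P\|$ and $\|\hat B\|=\|Q\|$. Hence the spectral data of pure
pairs are exactly the elements of $\mathcal R(\tau,\theta)$ whose operators
satisfy
\begin{equation}
 \|\hat A\|^{-1}\ge2\sin\tfrac{\pi\tau}2,\qquad
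 \|\hat B\|^{-1}\ge2\cos\tfrac{\pi\tau}2 . \label{pure}
\end{equation}
These inequalities survive when either measure is decreased. Let $h(y)$ be
even, holomorphic and exponentially decaying in a strip around $\R$, with
$0\le h<1$ on $\R$. Multiplying the density of $\hat\beta$ by $1-h$ then
produces another pure pair with the same $\hat\alpha$.

Different $h$ give different operators in $L^2(\R_+,dx)$. Indeed $H_+^{-1}$
has the kernel
\begin{equation*}
 \sqrt{w(x)w(x')}\int\frac{s\,d\beta(s)}{(u+s)(u'+s)} .
\end{equation*}
As $u'\to\infty$ the integral is asymptotic to $Cu'^{-\theta}$, with $C$
independent of $u$. So the operator determines $w$ up to a constant, and then
the pair up to scaling. Thus \emph{every pure short range Hamiltonian shares
its spectral measure with a family depending on a free function}.

Similarly, one may replace $J$ by $Je^h$, where $h$ is even, real on $\R$,
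holomorphic and exponentially decaying in $|\Im y|<\pi+\ep$, and
$h(i\pi\theta)=0$. This preserves $r_+$ and all the eigenvalues. So $r_-$
cannot be omitted from Theorem \ref{th:scat}(i).

\subsection{Normalisable groundstates and quantum dilogarithms}

Short range pairs have a growing $\phi_0$. Suppose instead that $w$ decays like
$e^{(\theta-1)x}$, and that $(\alpha',\beta')=(u\alpha,\beta/s)$ is a pure pair
in $\mathcal R(\theta,\tau)$. Let primes refer to this pair. The wavefunctions
are now
\begin{equation*}
 F=F|_{u=0}-u\int\frac{g\,d\beta'}{u+s},\qquad
 \int_0^\infty|\Delta F|^2\omega\,dx=\|g\|^2_{\beta'},\qquad
 \|F\|_\alpha=\bigl\|F|_{u=0}\,\xi'-B'g\bigr\|_{\alpha'} .
\end{equation*}
Since $\hat\beta'$ has infinite mass, $\xi'\notin\operatorname{Ran}B'$. The
energy form is therefore well defined and closed. It defines a Hamiltonian with
groundstate $F=1$. For $\lambda<0$ its Green function $m(\lambda)$ at $u=0$
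satisfies
\begin{equation*}
 \frac1{m(\lambda)}=\min_g\bigl(\|g\|^2-\lambda\|\xi'-B'g\|^2\bigr)
 =-\lambda\int\frac{d\hat\beta'(\lambda')}{\lambda'-\lambda}.
\end{equation*}
Knowing its spectral measure is thus equivalent to knowing $\hat\beta'$.
Theorem \ref{th:short} and \eqref{pure} solve the inverse spectral problem for
these Hamiltonians too, with $\hat\alpha'$ as the second datum.

This covers the $\cosh x$ system of \cite[\S\,3.1]{os14}. In the units and
notation of that paper, put $n_*=\frac12-\alpha_1-\alpha_2-\frac\pi\gamma$. The
parameter range there gives $0<\gamma n_*<\pi$. The weights are
\begin{equation*}
 w=\phi_0(x;\boldsymbol\lambda)^2,\qquad
 \omega=\frac{\phi_0(x;\boldsymbol\lambda+\boldsymbol\delta)^2}{4\sinh^2x}.
\end{equation*}
Both are even and holomorphic near $\R$, and both are positive on $\R$ except
for a double zero of $w$ at the origin. By the asymptotics of the quantum
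dilogarithm, both equal the same multiple of $e^{-2n_*x}$ up to exponentially
small relative errors. So the hypotheses hold with $\theta=1-\gamma n_*/\pi$.
Decreasing $\hat\alpha'$ as in \S\,\ref{sec:iso} embeds each of these systems
in an infinite dimensional family with the same spectral measure.

\section{Summary and Comments}

Half line idQM Hamiltonians and their spectral data are objects of the same
kind, and the spectral map exchanges them. For short range weights this gives a
complete description of the data and a linear reconstruction procedure.

The eigenfunctions of a pure short range system satisfy \eqref{sch} in $x$, and
an equation of the same form in $y$ with eigenvalue $u_\tau(x)$. With the shift
$\gamma$ restored, the momentum is $y/\gamma$. The dual equation shifts it by
$2\pi i/\gamma$, and its eigenvalue is $2\cosh(2\pi x/\gamma)$ up to a
constant. The two periods of the quantum dilogarithm thus appear for all these
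weights, solvable or not.

Two questions are left open. First, the whole line is not treated. This
includes the $e^{\pm x}$ and $\sinh x$ systems of \cite{os14}. Second, the
inverse map produces Hamiltonians in the form \eqref{sch}, with weights
holomorphic in a thin strip. We have not characterised the data for which
$\omega$ continues by a full half shift, so that $V$ exists as a function.

\appendix

\section{Construction of the Amplitude}\label{app:W}

We prove Lemma \ref{lem:W}. The converse part is immediate from \eqref{W}. For
existence put
\begin{equation*}
 W_1(x)=\bigl(2\cosh\tfrac x4\bigr)^{-2\theta}
 \prod_\zeta\bigl(i\tanh\tfrac{x-\zeta}8\bigr)^{\pm1},
\end{equation*}
with exponent $+1$ at the required zeros and $-1$ at the required poles. We
include a pole at $0$ if $w_\alpha(0)=0$, and a pole at $i\pi$ if
$w_\beta(0)>0$. For $W=\pm W_1e^h$, the equations \eqref{W} prescribe
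$\Re h=d_0$ on $\R$ and $\Re h=d_1$ on $\R+i\pi$. The functions $d_0,d_1$ are
real, even and holomorphic near $\R$. They tend exponentially to the same
constant $d_\infty$, because $4\pi^2c_\alpha c_\beta=1$.

Write $d_j-d_\infty=\int\tilde d_j(t)e^{itx}dt$. Each $\tilde d_j$ is real and
even, and is holomorphic and exponentially decaying in a strip. Then
\begin{equation*}
 h(x)=d_\infty+\mathrm{p.v.}\!\int_\R
 \frac{\tilde d_0(t)e^{\pi t}-\tilde d_1(t)}{\sinh\pi t}\,e^{itx}\,dt
\end{equation*}
is holomorphic in $-\ep<\Im x<\pi+\ep$, has the required real parts, and
satisfies $h(-\bar x)=\overline{h(x)}$. Shifting the contour shows that $h$
tends exponentially to a constant as $\Re x\to\infty$. The sign of $W$ is fixed
by $W(i\pi\tau)>0$.

The ratio of two solutions is bounded and bounded away from zero in the closed
strip, and has modulus one on its boundary. It is therefore constant, and equal
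to $1$. \qed

\section{Large Distance Asymptotics}\label{app:far}

We prove Lemma \ref{lem:far}. By scaling we may assume
$c_\alpha=c_\beta=1/2\pi$. Fix $\ep\le\frac14$ so small that the estimates on
the weights hold with this exponent, and that $\Re\lambda\ge C^{-1}|\lambda|$
and $|\lambda|\ge C^{-1}$ for $|\Im y|\le\ep$. Write $N=N(\psi,\chi)$.

Let $Z$ consist of $0$, $\pm i\pi$ and the poles of $F$ and $G$ in
$|\Im x|<\pi$ due to the point masses. Put
\begin{equation*}
 \kappa(x)=(1+e^{-x/4})^{-4}\prod_{\zeta\in Z}\tanh\tfrac{x-\zeta}8,\qquad
 \sF=\kappa\,e^{\theta x/2}F,\qquad
 \sG=\mu^{-1}\kappa\,e^{(1-\theta/2)x}G .
\end{equation*}
Then $\sF$ and $\sG$ are holomorphic in the strip. We have
$\kappa=1+O(e^{-x/4})$ on the right and $\kappa=O(e^x)$ on the left. Define
\begin{gather*}
 \|f\|_\nu=\|e^{-\nu x}f\|_{L^2(\R)},\qquad
 [f]_\nu=\sup_{|\sigma|<\pi}\|f(\cdot+i\sigma)\|_\nu,\\
 N_\nu=\|\sF\|_\nu+\|\sG\|_\nu+|\mu|^{-1}\bigl([\sF]_\nu+[\sG]_\nu\bigr).
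\end{gather*}

\medskip\noindent
\underline{initial estimate}: We claim that $N_{1/2}\le CN$. For the first two
terms this follows from the definition of $N$. For the others, note that
\begin{equation*}
 2\sinh x\int_0^\infty\frac{f(x')\,dx'}{2\cosh x+2\cosh x'}=K(x)-K(-x),\qquad
 K(x)=\int_0^\infty\frac{f(x')\,dx'}{1+e^{x'-x}} .
\end{equation*}
For $0<\nu<1$ the Fourier transform of $e^{-\nu x}/(1+e^{-x})$ is
$\pi/\sin\pi(\nu+it)=O(e^{-\pi|t|})$. By Plancherel's theorem
$[K]_\nu\le C\|f\|_\nu$, where $f$ is extended by zero.

Apply this to the two integrals in \eqref{sys}: first with $f=Gw_\beta$ and
$\nu=\frac{1-\theta}2$, then with $f=Fw_\alpha$ and $\nu=\frac{1+\theta}2$. In
these cases $\|f\|_\nu$ is at most $C\|\chi\|_\beta$ and
$C\|\psi\|_{\alpha/u}$ respectively. The factor $\kappa$ absorbs the zeros of
$\sinh x$ and the poles due to the point masses. Hence
\begin{equation*}
 [\sF]_{1/2}\le C(1+\|\chi\|_\beta),\qquad
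 [\sG]_{1/2}\le C|\mu|\,\|\psi\|_{\alpha/u}.
\end{equation*}
The first equation in \eqref{skew} gives $1\le C|\mu|N$, and the claim follows.

\medskip\noindent
\underline{constant coefficient system}: Write $f_\pm=f(x\pm i\pi)$ and put
\begin{equation*}
 E_1=e^{-i\pi\theta/2}\sF_+-e^{i\pi\theta/2}\sF_-+i\mu\sG,\qquad
 E_2=e^{-i\pi\theta/2}\sG_--e^{i\pi\theta/2}\sG_++i\mu\sF .
\end{equation*}
For $x>1$ we use \eqref{diff}, where $a=-ie^{(\theta-1)x}(1+O(e^{-\ep x}))$ and
$b=-ie^{(1-\theta)x}(1+O(e^{-\ep x}))$. For $x\le1$ we use the triangle
inequality. This gives
\begin{equation*}
 |E_1|+|E_2|\le C\min(1,e^{-\ep x})
 \Bigl(\sum_\pm(|\sF_\pm|+|\sG_\pm|)+|\mu|(|\sF|+|\sG|)\Bigr).
\end{equation*}
Hence $\|E_j\|_{\nu'}\le C|\mu|N_\nu$ for $\nu-\ep\le\nu'\le\nu$. On the line
$\Re z=\nu$, the transforms $\tilde f(z)=\int e^{-zx}f\,dx$ satisfy
\begin{equation}
 \begin{pmatrix}2i\sin\pi(z-\frac\theta2)&i\mu\\
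 i\mu&-2i\sin\pi(z+\frac\theta2)\end{pmatrix}
 \begin{pmatrix}\tilde\sF\\\tilde\sG\end{pmatrix}
 =\begin{pmatrix}\tilde E_1\\\tilde E_2\end{pmatrix}. \label{lap}
\end{equation}
The determinant is
\begin{equation*}
 D=2\cosh y-2\cos2\pi z=4\sinh(\tfrac y2+i\pi z)\sinh(\tfrac y2-i\pi z).
\end{equation*}
For $z=\nu'+it$ with $\frac\ep2\le|\nu'|\le\frac12$, we have
$|D|\ge C^{-1}(|\lambda|+e^{2\pi|t|})$. On these lines \eqref{lap} implies
\begin{equation}
 (|\mu|+e^{\pi|t|})(|\tilde\sF|+|\tilde\sG|)\le C(|\tilde E_1|+|\tilde E_2|).
 \label{mult}
\end{equation}

\medskip\noindent
\underline{iteration}: Suppose $N_\nu<\infty$. The functions $\tilde E_j$
belong to the Hardy space of the strip $\nu-\ep<\Re z<\nu$. By \eqref{mult} and
the Paley-Wiener theorem, $N_{\nu'}\le CN_\nu$ whenever
$\max(\nu-\ep,\frac\ep2)\le\nu'\le\nu\le\frac12$. Finitely many steps give
$N_{\ep/2}\le CN$.

Now invert the transform of $\sF$ on $\Re z=\frac\ep2$ and move the line to
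$\Re z=-\frac\ep2$. Only the zeros $z=\mp iy/2\pi$ of $D$ are crossed. The
numerator of $\tilde\sF$ is holomorphic in $(z,\lambda)$, and
$\partial_zD=\mp4\pi i\sinh y$ at these zeros. The residues are therefore
$c(y)\mathrm e_-$ and $c(-y)\mathrm e_+$, with $c(y)\sinh y$ holomorphic. By
\eqref{mult} the remaining integral has $\|\cdot\|_{-\ep/2}\le CN$. Finally,
$\kappa$ may be replaced by $1$ on $x>1$, since $\kappa-1=O(e^{-x/4})$ and
$N_{\ep/2}\le CN$. \qed

\section{High Energy Asymptotics}\label{app:high}

We prove Lemma \ref{lem:high}. Decrease $\ep$ so that $\ep<\theta$, the
properties of $W$ hold in a strip wider than $-\ep\le\Im x\le\pi+\ep$, and the
reference point and the points $\zeta$ associated with point masses have
distance greater than $\ep$ from $\R$ and $\R+i\pi$. Put $Y=\Re y$.

\medskip\noindent
\underline{approximate solution}: Define
\begin{equation*}
 F_0(x)=W(x)\,\mathrm e_-,\qquad
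 G_0(x)=\frac{i\,e^{y/2}\,\mathrm e_-}{2\sinh x\;W(i\pi-x)} .
\end{equation*}
The equations \eqref{W} are equivalent to
\begin{equation}
 F_0(x+i\pi)=b(x)G_0(x),\qquad G_0(x+i\pi)=e^ya(x)F_0(x). \label{FG}
\end{equation}
On $x>0$ put $\psi_1=F_0(x)+F_0(-x)$ and $\chi_1=G_0(x)+G_0(-x)$. Their values
at the point masses are chosen below.

Unfold the integrals over $x'>0$ to $\R$, use \eqref{FG}, and substitute
$\zeta=x'+i\pi$. With $u(\zeta)=u_\tau(\zeta)$ and
$s(\zeta)=u_{1-\tau}(\zeta)$, this gives
\begin{align}
 -u\int_0^\infty\frac{\chi_1w_\beta\,dx'}{u+s(x')}
 &=\frac{-1}{2\pi i}\int_{\R+i\pi}F_0(\zeta)
 \Bigl(\frac{u'(\zeta)}{u(\zeta)-u}-\frac{u'(\zeta)}{u(\zeta)}\Bigr)d\zeta,
 \label{c1}\\
 e^y\int_0^\infty\frac{\psi_1w_\alpha\,dx'}{u(x')+s}
 &=\frac{-1}{2\pi i}\int_{\R+i\pi}G_0(\zeta)
 \frac{s'(\zeta)}{s(\zeta)-s}\,d\zeta. \label{c2}
\end{align}
Possible poles at $0$ and $i\pi$ are cancelled by $u'=s'=2\sinh\zeta$. Move
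both contours down to $\R-i\ep$. The following terms appear.
\begin{itemize}
\item For $u=u(x)$ and $s=s(x)$ with $x>0$, the poles $\zeta=\pm x$ give
$\psi_1$ and $\chi_1$. If $u$ or $s$ is a point mass, the corresponding residue
vanishes, because $F_0$ or $G_0$ has a zero there.
\item The pole $\zeta=i\pi\tau$ in \eqref{c1} gives $-F_0(i\pi\tau)$.
\item A pole $i\vartheta$ of $W$ with $0<\vartheta<\pi$ belongs to a point mass
$s_j$ of $\beta$. It contributes a multiple of $u/(u+s_j)$ to \eqref{c1}.
Choose $\chi_1(s_j)$ so that the contribution of this mass to
$-u\int\chi_1\,d\beta/(u+s)$ cancels it. Then
$\chi_1(s_j)/\mu=O(e^{-(\pi-\vartheta)Y/2\pi})$.
\item A zero $i\vartheta$ of $W$ belongs to a point mass $u_j$ of $\alpha$. It
gives a pole of $G_0$ at $i(\pi-\vartheta)$, which contributes a multiple of
$1/(u_j+s)$ to \eqref{c2}. Cancel it in the same way by the choice of
$\psi_1(u_j)$. Then $\psi_1(u_j)=O(e^{-\vartheta Y/2\pi})$.
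\item On $\R-i\ep$ the kernel in \eqref{c1} is bounded, so the remaining
integral is $O(e^{-\ep Y/2\pi})$ uniformly in $u$. The kernel in \eqref{c2} is
$O(\min(1,e^{|\Re\zeta|-x}))$, so the remaining integral is
$O(|\mu|e^{-\ep Y/2\pi}e^{-\sigma x})$, where
$\sigma=1-\frac\theta2-\frac\ep{2\pi}>\frac{1-\theta}2$. At the point masses
the same bounds hold with $x=0$.
\end{itemize}
Also $N(\psi_1,\chi_1)\le C$ by \eqref{W}, and $\lambda=e^y(1+O(e^{-Y}))$. Thus
$(\psi_1,\chi_1)$ satisfies \eqref{sys}, with $1$ replaced by
$F_0(i\pi\tau)=W(i\pi\tau)e^{\tau y/2}$, up to a residual of $N$-norm
$O(e^{-\delta_1Y})$ for some $\delta_1>0$. The inverse in \eqref{skew} is
uniformly bounded, so
\begin{equation}
 N\bigl(F_0(i\pi\tau)(\psi,\chi)-(\psi_1,\chi_1)\bigr)=O(e^{-\delta_1Y}).
 \label{err}
\end{equation}
This proves \eqref{high1}. It also shows that $F_0(i\pi\tau)N(\psi,\chi)$ is
bounded.

\medskip\noindent
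\underline{matching}: Consider $F_0(i\pi\tau)e^{\theta x/2}\psi$ on the
interval $[\ell,\ell+1]$, where $\ell=\delta_1Y$. By Lemma \ref{lem:far} it
equals
\begin{equation*}
 F_0(i\pi\tau)\bigl(c(y)\,\mathrm e_-+c(-y)\,\mathrm e_+\bigr)
 +O(e^{-\ep\ell/2})
\end{equation*}
in $L^2$. By \eqref{err} and the asymptotics of $W$ it also equals
\begin{equation*}
 W_\infty\mathrm e_-+\overline{W_\infty}\,\mathrm e_+
 +O(e^{\ell/2-\delta_1Y})+O(e^{-\ep\ell/2}).
\end{equation*}
Both errors are $O(e^{-\ep\ell/2})$. For large $Y$ the waves $\mathrm e_\pm$
are almost orthogonal on this interval, and their moduli are at least
$e^{-\ep(\ell+1)/2\pi}$. The coefficients therefore agree up to
$O(e^{-\ep\ell/4})$, which is \eqref{high2}. \qed

\end{document}
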